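# A SHORT PROOF OF THE PROBABILISTIC HOMOLOGY BOUNDS FOR NODAL DOMAINS

Claude

*Autonomous unpublished manuscript*

The homology of a nodal domain is usually computed from the signs of a function on a grid. Mischaikow and Wanner showed that for suitable random fields in one and two dimensions, a grid of size $M$ gives the wrong answer with probability $O(1/M^2)$, and they provided explicit constants. We give a short, self-contained proof of their estimates, both for general random fields and for random Fourier series. It rests on one observation: if the grid is refined through an intermediate tiling by tilted squares, then the topology can change only at a sign pattern which is centrally symmetric but not constant. The same symmetry reduces the Gaussian estimates to an elementary integral. In two dimensions, the proof also yields smaller constants.

**1. Introduction.** Patterns arising in simulations and experiments are often described by the sign of a function which is known only on a grid. Any topological measurement of such a pattern is really made on a union of pixels, and one would like to know how often it is correct. We use the framework of Mischaikow and Wanner [9].

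DEFINITION 1.1 (*Nodal domains and cubical approximations*). Let $G=[0,L]^d$, let $u:G\to\mathbb R$ be continuous and let $M\in\mathbb N$. The *grid of size $M$* consists of the points $kL/M$ with $k\in\{0,\dots,M\}^d$. We set

$$N^\pm=\{x\in G:\pm u(x)\ge0\},\qquad Q_M^\pm=\bigcup\{k+[0,1]^d:\pm u(kL/M)\ge0\}.$$

Throughout, $d\in\{1,2\}$, and random fields on $G$ have almost surely $C^2$ realizations. The two nondegeneracy assumptions are:

(A1) $\mathbb P\{u(x)=0\}=0$ for each $x\in G$;

(A2) almost surely, $0$ is not a critical value of $u$.

Critical points are understood in the usual sense for a domain with corners: $x\in G$ is *critical* if $\partial_iu(x)=0$ for every $i$ with $0<x_i<L$. For $d=1$, this convention adds nothing, because of (A1). For $d=2$, it counts a tangency of the nodal line with $\partial G$ as critical. The convention is not spelled out in [9], but the two-dimensional theorem is false without it; see Remark 3.8.

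The one-dimensional result is the following ([9], Theorem 1.4).

THEOREM 1.2. *Let $u$ be a random field on $G=[0,L]$ satisfying* (A1) *and* (A2). *Suppose that*

$$\mathbb P\{\sigma u(x)\ge0,\ \sigma u(x+\delta/2)\le0,\ \sigma u(x+\delta)\ge0\}\le\mathcal C_0\delta^3\tag{1}$$

*for $\sigma=\pm1$ and all intervals $[x,x+\delta]\subset G$. Then for every $M\in\mathbb N$,*

$$\mathbb P\{H_*(N^\pm)\cong H_*(Q_M^\pm)\}\ge1-\frac{8\mathcal C_0L^3}{3M^2}.$$

The central result of [9] is the two-dimensional counterpart, Theorem 3.8 there. Its hypothesis involves a list of sign configurations, so we postpone the statement to Theorem 3.7 below. The explicit bounds for random Fourier series ([9], Theorems 2.7 and 3.10) are contained in our Theorems 2.2 and 3.9.

The planar proof in [9] has three ingredients. First, the admissible sign patterns on nine points are found by an exhaustive search through 512 cases, and their effect on the topology is inspected, in part together with that of the neighboring squares. Second, the correctness of very fine grids is referred to a modification of an argument of Niyogi, Smale and Weinberger [11]. Third, for Fourier series, the pattern probabilities are obtained from spectral expansions of six covariance matrices.

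Subsequent work has treated nonuniform sampling on an interval [10] and verified algorithms for individual functions [4, 5]. Beffara and Gayet [2] and Beliaev and Muirhead [3] studied discretizations of stationary planar Gaussian fields on large domains. Of these, the global scheme of [3] is closest to the present topic, but it does not cover the non-Gaussian theorem of [9].

Our proof needs only one kind of obstruction, which we call a crossover. The exhaustive search is replaced by counting the zeros of a piecewise linear function on the boundary of a single tile. Very fine grids are handled by the flow of an explicit vector field. The spectral expansions are replaced by the independence of the even and odd parts of a stationary Gaussian field. No result of [9] is used.

Several of the ideas are borrowed. The summation over dyadic scales is taken from [9], where it is credited to Dunnage [6], and our proof of Theorem 1.2 merely condenses the one in [9]. The planar refinement is the 4–8 bisection scheme; see Velho and Zorin [13]. Local sign tests for changes of topology under bisection were used in visualization by Gerstner and Pajarola [7]. Comparing curves tile by tile is standard, as in [3, 12], and the flow argument is the usual one from Morse theory [8]. Our contribution is to show that the hypotheses of [9] control this refinement, and to use the symmetry of its obstruction in the Gaussian estimate.

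Sections 2 and 3 treat dimensions one and two. The Gaussian estimate, which serves both, is proved in Section 4.

**2. The one-dimensional case.** We begin by introducing the obstruction, in a form which also applies in the plane.

2.1. *Crossovers and homology validation.*

DEFINITION 2.1 (*Crossover*). A *$k$-dimensional cross* with center $m$ and radius $r>0$ is a set $\{m,m\pm v_1,\dots,m\pm v_k\}$, where the $v_i$ are orthogonal vectors of length $r$. A function $u$ has a *crossover* on the cross if it has no zero there, takes both signs there, and satisfies

$$\operatorname{sign}u(m+v_i)=\operatorname{sign}u(m-v_i)\qquad\text{for }i=1,\dots,k.$$

For $k=1$, the signs read $+-+$ or $-+-$, which is the double crossover of [9]. For $k=2$, the outer points are the corners of a square. Their signs either alternate, or are all opposite to the sign at the center.

PROOF OF THEOREM 1.2. Consider the grids of size $2^jM$, $j\ge0$. Almost surely, $u$ vanishes at none of their points and has finitely many zeros, all of them simple. Let $s_j$ be the number of sign changes of $u$ along the $j$th grid. For large $j$, this is the number of zeros of $u$.

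Inserting the midpoint of a grid interval alters the number of sign changes only if the midpoint and the two endpoints carry a crossover. If this never happens, then $u$ has exactly $s_0$ zeros. In that case the pairs $(N^+,N^-)$ and $(Q_M^+,Q_M^-)$ both consist of $s_0+1$ consecutive intervals of alternating sign, starting with the sign of $u(0)$, and the homologies agree.

Consequently, if $p(r)$ bounds the probability of a crossover on each cross of radius $r$ in $G$, then

$$1-\mathbb P\{H_*(N^\pm)\cong H_*(Q_M^\pm)\}\le\sum_{j=0}^\infty2^jM\,p\Big(\frac{L}{2^{j+1}M}\Big).\tag{2}$$

By (1), we may take $p(r)=2\mathcal C_0(2r)^3$, and the sum is then $8\mathcal C_0L^3/(3M^2)$. $\square$

2.2. *Random periodic functions.* Let $\varphi_{k,1}(t)=\cos(2\pi kt/L)$ and $\varphi_{k,2}(t)=\sin(2\pi kt/L)$. For real numbers $a_k$ and independent standard normal variables $g_{k,i}$, set

$$u(x)=\sum_{k=0}^\infty a_k\sum_{i=1}^2g_{k,i}\varphi_{k,i}(x),\qquad A_p=\sum_{k=0}^\infty k^{2p}a_k^2.\tag{3}$$

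THEOREM 2.2 (Random Fourier series in 1D). *If $A_3<\infty$ and $A_1>0$, then the field* (3) *satisfies*

$$\mathbb P\{H_*(N^\pm)\cong H_*(Q_M^\pm)\}\ge1-\frac{\pi^2}{6M^2}\cdot\frac{A_0A_2-A_1^2}{A_0^{3/2}A_1^{1/2}}-O\Big(\frac1{M^4}\Big).$$

PROOF. Rescale so that $L=2\pi$. Lemma 4.1 provides smoothness, (A1) and (A2). By Proposition 4.2 with $(\mu,\Gamma,\Lambda)=(A_0,A_1,A_2)$, we may take

$$p(r)=\frac{r^3}{8\pi}\cdot\frac{A_0A_2-A_1^2}{A_0^{3/2}A_1^{1/2}}+O(r^5)$$

in (2). Summing the geometric series gives the result. $\square$

**3. The two-dimensional case.** Now let $G=[0,L]^2$. Two pairs $(P^+,P^-)$ and $(\tilde P^+,\tilde P^-)$ of subsets of $G$ are called *equivalent*, written $\sim$, if one homeomorphism of $G$ maps $P^+$ onto $\tilde P^+$ and $P^-$ onto $\tilde P^-$. For a function $g$ on $G$, we write $N(g)=(\{g\ge0\},\{g\le0\})$. We will connect the cubical approximations to $N(u)$ by a chain of equivalences.

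3.1. *Upright and tilted squares.* Let $\mathcal S_K$ be the tiling of $G$ by the $K^2$ squares of the grid of size $K$. The diagonals of these squares cut $G$ into a second tiling $\mathcal D_K$, with one tile for each grid edge. Each of the $2K(K-1)$ interior edges is a diagonal of a tilted square, and each of the $4K$ boundary edges is the hypotenuse of a right triangle. For fixed $M$, let

$$\mathcal T_0,\mathcal T_1,\mathcal T_2,\mathcal T_3,\ldots\;=\;\mathcal S_M,\mathcal D_M,\mathcal S_{2M},\mathcal D_{2M},\ldots.$$

Every tile has a center and a cross. For a square, upright or tilted, the cross consists of the center and the four corners. For a triangle, the *center* is the midpoint of the hypotenuse, and the cross consists of this point and the two ends of the hypotenuse. The vertices of $\mathcal T_{n+1}$ are the vertices and the centers of the tiles of $\mathcal T_n$.

These tilings determine triangulations $\Delta_n$ of $G$ by right triangles, which can be described in two ways:

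- join the center of each tile of $\mathcal T_n$ to the corners of that tile;
- cut each square tile of $\mathcal T_{n+1}$ along the diagonal which is an edge of $\mathcal T_n$, and leave the triangular tiles whole.

For example, $\Delta_0$ consists of the grid squares cut along both diagonals. Let $u_n$ be the function which is affine on each triangle of $\Delta_n$ and agrees with $u$ at the vertices. The two descriptions allow us to compare $u_{n-1}$ with $u_n$ on each tile of $\mathcal T_n$ separately.

DEFINITION 3.1 (*Resolved pair*). The tiling $\mathcal T_n$ *resolves* a pair $(P^+,P^-)$ if each tile $J$ has one of the following properties:

(a) $J$ lies in one of the two sets and is disjoint from the other;

(b) $J$ is divided into two closed discs $J\cap P^+$ and $J\cap P^-$ by a simple polygonal arc. The arc meets $\partial J$ only in its endpoints, which lie in the interiors of two different sides.

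Each vertex then belongs to exactly one of the sets $P^\pm$, and this defines its *sign*.

LEMMA 3.2. *Two pairs which are resolved by $\mathcal T_n$ and have the same signs at its vertices are equivalent.*

PROOF. For either pair, a side of a tile contains exactly one arc endpoint if its ends have opposite signs, and none otherwise. Map each side to itself by a homeomorphism which fixes its ends and matches these points. In each tile of type (b), extend the map so that it carries the first arc onto the second. The boundary of each disc, or of each undivided tile, is now mapped onto the boundary of the corresponding one of the same sign. A homeomorphism between the boundaries of two closed discs extends to the discs, and these extensions fit together. $\square$

3.2. *A criterion for homology validation.* The passage from $u_n$ to $u$ relies on the stability of regular level sets.

LEMMA 3.3. *Suppose that $0$ is not a critical value of $u\in C^2(G)$. If the supremum norm and the Lipschitz constant of $g-u$ are sufficiently small, then $N(g)\sim N(u)$.*

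PROOF. Let $X$ be the vector field with components $X_i=x_i(L-x_i)\partial_iu$. The function

$$X\cdot\nabla u=\sum_{i=1}^2x_i(L-x_i)(\partial_iu)^2$$

vanishes only at critical points. By compactness, it is positive on $R=\{x\in G:|u(x)|\le\varepsilon\}$ for some $\varepsilon>0$. The $C^1$ field $Y=X/(X\cdot\nabla u)$ is tangent to the sides of $G$, and $u$ increases at unit rate along its flow $\phi_t$. Hence $(z,t)\mapsto\phi_t(z)$ is a homeomorphism of $u^{-1}(0)\times[-\varepsilon,\varepsilon]$ onto $R$, and $u=t$ in these coordinates.

Suppose that $|g-u|<\varepsilon$ on $G$ and $\operatorname{Lip}(g-u)\,|Y|<1$ on $R$. Then $t\mapsto g(\phi_t(z))$ increases strictly from a negative to a positive value. Its unique zero $\tau(z)\in(-\varepsilon,\varepsilon)$ depends continuously on $z$. On each flow line, map $[-\varepsilon,0]$ and $[0,\varepsilon]$ increasingly and affinely onto $[-\varepsilon,\tau(z)]$ and $[\tau(z),\varepsilon]$. Extend this map by the identity on $\{|u|\ge\varepsilon\}$, where $g$ and $u$ have the same sign. The resulting homeomorphism carries $N(u)$ onto $N(g)$. $\square$

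PROPOSITION 3.4 (Validation criterion). *Suppose that $0$ is not a critical value of $u\in C^2(G)$. Suppose also that for every $n\ge0$, the function $u$ has no zero at a vertex of $\mathcal T_n$ and no crossover on the cross of a tile of $\mathcal T_n$. Then there is a homeomorphism of $G$ onto $[0,M+1]^2$ which maps $N^\pm$ onto $Q_M^\pm$. In particular, $H_*(N^\pm)\cong H_*(Q_M^\pm)$.*

PROOF. We first show that $\mathcal T_n$ resolves $N(g)$ for $g=u_n$ and, if $n\ge1$, for $g=u_{n-1}$. Each tile $J$ is a union of triangles on which $g$ is affine. In such a triangle, the zero set of $g$ is either empty or a segment joining interior points of two sides. So the zero set in $J$ is a disjoint union of loops and of arcs ending on $\partial J$, and $g$ changes sign across each of them.

*There is no loop.* A loop crosses some edge of the triangulation exactly once, and therefore encloses a vertex. The only possible vertex in the interior of $J$ is the center of a square tile. The loop would then meet all four edges from the center to the corners. All corners would have the sign opposite to that of the center, which is a crossover.

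*There is at most one arc.* The function $g$ is affine on each side of $J$, except possibly on the hypotenuse of a triangular tile, where two zeros would give a crossover. Thus each side contains at most one zero. The number of zeros on $\partial J$ is even, and four zeros would require a square with alternating corners, which is again a crossover. So there is either no arc, or one arc joining two different sides. This proves that $N(g)$ is resolved.

Next, choose an increasing homeomorphism $\psi:[0,M+1]\to[0,L]$ with $\psi(k)=(k-\frac12)L/M$ for $k=1,\dots,M$. Let $Q$ be the image of $(Q_M^+,Q_M^-)$ under $\psi\times\psi$. In $Q$, each quarter of a grid square receives the sign of the grid point it contains. Since no grid square has alternating corners, $\mathcal T_0$ resolves $Q$. Applying Lemma 3.2 to $\mathcal T_0,\mathcal T_1,\dots$ in turn, we obtain

$$Q\sim N(u_0)\sim N(u_1)\sim N(u_2)\sim\cdots.$$

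Finally, consider a triangle of $\Delta_n$. By the mean value theorem, the slope of $u_n$ along each of the two perpendicular legs equals the corresponding directional derivative of $u$ at some point of that leg. Since $\nabla u$ is uniformly continuous and the triangles shrink, both the Lipschitz constant and the supremum norm of $u_n-u$ tend to $0$. By Lemma 3.3, $N(u_n)\sim N(u)$ for large $n$. $\square$

3.3. *Sign patterns and the abstract estimate.* It remains to relate crossovers to the hypotheses of [9]. Let $J\subset G$ be a square with sides parallel to the axes. Label its center, side midpoints and corners by $\{-1,0,1\}^2$ in the natural way. For two sets of labels, let $[A\mid B]$ denote the configuration in which $u$ has one sign on $A$ and the opposite sign on $B$. By (A1), we may disregard zeros at these nine points.

DEFINITION 3.5 (*Excluded configurations*). Let $E_B(J)$ be the event that the signs alternate along one of the three rows, along one of the three columns, or around the four corners. Let $E_I(J)$ be the event that one of the following occurs for some perpendicular vectors $p,q\in\{\pm e_1,\pm e_2\}$:

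$$\begin{aligned}&\text{(I1)}\quad[\,0,\ p+q\mid p,\ q\,],&\qquad&\text{(I2)}\quad[\,0,\ p\mid q,\ p-q\,],\\&\text{(I3)}\quad[\,p,\ -p\mid p+q,\ -p-q\,],&&\text{(I4)}\quad[\,0\mid\text{all four corners}\,].\end{aligned}$$

The event $E_B(J)$ comprises the seven configurations in Figure 6 of [9]. The families (I1)–(I3) are the $4+8+4$ parallelograms with alternating signs in Figure 8 there, and (I4) is Figure 10.

LEMMA 3.6. *Suppose that $u$ is nonzero at the nine points and that none of* (I1)–(I4) *occurs. Then $u$ has no crossover on the cross formed by the center and the side midpoints, and none on the cross formed by the center and the corners.*

PROOF. We may assume that the center is positive.

Suppose that the first cross carries a crossover. Then two opposite midpoints $\pm q$ are negative, and the other two, $\pm p$, have a common sign. If $\pm p$ are negative, then avoiding (I1) makes all corners negative, which is (I4). If $\pm p$ are positive, then avoiding (I2) makes all corners positive, and together with $\pm q$ this gives (I3).

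Suppose that the second cross carries a crossover. Since (I4) is excluded, the corners alternate, say with $\pm(p+q)$ positive and $\pm(p-q)$ negative. Since (I3) is excluded, opposite midpoints have opposite signs. Replacing $(p,q)$ by $(-p,-q)$ if necessary, we may assume that $p$ is positive. Avoiding (I2) makes $q$ positive as well. But then $-p$ and $-q$ are negative while $0$ and $-p-q$ are positive, which is (I1). $\square$

THEOREM 3.7 (General random fields in 2D). *Let $u$ be a random field on $G=[0,L]^2$ satisfying* (A1) *and* (A2). *Suppose that*

$$\mathbb P(E_B(J))\le\mathcal C_1\delta^3\qquad\text{and}\qquad\mathbb P(E_I(J))\le\mathcal C_2\delta^4\tag{4}$$

*for all squares $J=x+[0,\delta]^2\subset G$. Then for every $M\in\mathbb N$,*

$$\mathbb P\{H_*(N^\pm)\cong H_*(Q_M^\pm)\}\ge1-\frac{16\mathcal C_1L^3+12\mathcal C_2L^4}{3M^2}.$$

This implies Theorem 3.8 of [9], which has $24$ and $20$ in place of $16$ and $12$.

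PROOF. Let $K\in\mathbb N$ and $\delta=L/K$. Together, $\mathcal S_K$ and $\mathcal D_K$ have at most $3K^2$ square tiles. If such a tile has center $m$, then $J=m+[-\delta/2,\delta/2]^2$ lies in $G$, and the cross of the tile is one of the two crosses of Lemma 3.6. It therefore carries a crossover with probability at most $\mathcal C_2\delta^4$. The cross of each of the $4K$ triangular tiles is a row or a column of a grid square, so it carries a crossover with probability at most $\mathcal C_1\delta^3$.

These bounds add up to at most $(4\mathcal C_1L^3+3\mathcal C_2L^4)/K^2$. Sum over $K=M,2M,4M,\dots$ and apply Proposition 3.4, whose remaining hypotheses hold almost surely by (A1) and (A2). $\square$

REMARK 3.8. It would not suffice to require in (A2) that $u$ and $\nabla u$ have no common zero. On $[0,1]^2$, let $u(x)=x_2+(x_1-\xi)^2$, where $\xi$ is uniformly distributed in $(0,1)$. The gradient never vanishes. At any fixed point, $u$ is almost surely positive, so (A1) holds and the events in (4) have probability zero. However, $N^-=\{(\xi,0)\}$, whereas almost surely $Q_M^-$ is empty for every $M$.

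3.4. *Random periodic functions.* With $\varphi_{k,i}$ as in Section 2.2, real numbers $a_{k,\ell}$ and independent standard normal variables $g_{k,\ell,i,j}$, set

$$u(x)=\sum_{k,\ell=0}^\infty a_{k,\ell}\sum_{i,j=1}^2g_{k,\ell,i,j}\,\varphi_{k,i}(x_1)\varphi_{\ell,j}(x_2),\qquad A_{p,q}=\sum_{k,\ell=0}^\infty k^{2p}\ell^{2q}a_{k,\ell}^2.\tag{5}$$

THEOREM 3.9 (Random Fourier series in 2D). *Suppose that $A_{3,0}+A_{0,3}<\infty$ and $A_{1,0}A_{0,1}>0$. Then the field* (5) *satisfies*

$$\mathbb P\{H_*(N^\pm)\cong H_*(Q_M^\pm)\}\ge1-\frac{11\pi^2\mathcal A}{M^2}-O\Big(\frac1{M^4}\Big),\qquad\mathcal A=\frac{(A_{2,0}+2A_{1,1}+A_{0,2})^{3/2}}{(A_{0,0}A_{1,0}A_{0,1})^{1/2}}.$$

PROOF. Rescale so that $L=2\pi$. Lemma 4.1 provides smoothness, (A1) and (A2). We apply Proposition 4.2 with

$$\mu=A_{0,0},\qquad\Gamma=\operatorname{diag}(A_{1,0},A_{0,1}),\qquad\Lambda=A_{2,0}+2A_{1,1}+A_{0,2}.$$

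The crosses of the $K^2$ tiles of $\mathcal S_K$ have radius $\sqrt2\pi/K$. Those of the at most $2K^2$ square tiles of $\mathcal D_K$ have radius $\pi/K$. Their crossover probabilities sum to at most

$$\frac{4\mathcal A}{3\pi^2}\cdot\frac{(4+2)\pi^4}{K^2}+O(K^{-4})=\frac{8\pi^2\mathcal A}{K^2}+O(K^{-4}).$$

Each side of $G$ carries $K$ one-dimensional crosses of radius $\pi/K$. The restriction of $u$ to a horizontal line is stationary with $(\mu,\Gamma,\Lambda)=(A_{0,0},A_{1,0},A_{2,0})$, and similarly for a vertical line. The triangular tiles therefore contribute at most

$$\frac{\pi^2}{4K^2}\cdot\frac{A_{2,0}A_{0,1}^{1/2}+A_{0,2}A_{1,0}^{1/2}}{(A_{0,0}A_{1,0}A_{0,1})^{1/2}}+O(K^{-4})\le\frac{\pi^2\mathcal A}{4K^2}+O(K^{-4}),$$

where we used $A_{1,0}\le A_{2,0}$ and $A_{0,1}\le A_{0,2}$. Sum over $K=M,2M,4M,\dots$ and apply Proposition 3.4, noting that $\frac43(8+\frac14)=11$. $\square$

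The assumptions of Theorem 3.10 of [9] imply ours, as well as $A_{1,1}>0$. To recover that theorem, let $B=A_{2,0}+A_{1,1}+A_{0,2}$. From $2k^2\ell^2\le k^4+\ell^4$ we get $A_{1,1}\le B/3$, and hence $(B+A_{1,1})^{3/2}A_{1,1}^{1/2}\le8B^2/9$. Therefore

$$11\pi^2\mathcal A\le\frac{88\pi^2}{9}\cdot\frac{(A_{2,0}+A_{1,1}+A_{0,2})^2}{(A_{0,0}A_{1,0}A_{0,1}A_{1,1})^{1/2}}.$$

The bound in [9] has this form, with the larger factor $1067\pi^2/18$ and the remainder $O(1/M^3)$.

**4. Probabilistic tools.** Let $u$ be a centered Gaussian field on $\mathbb R^d$ with covariance

$$\mathbb E\,u(x)u(y)=\int\cos(\lambda\cdot(x-y))\,d\rho(\lambda),\tag{6}$$

where $\rho$ is a finite measure with finite sixth moment. Set

$$\mu=\int d\rho,\qquad\Gamma=\int\lambda\lambda^t\,d\rho,\qquad\Lambda=\int|\lambda|^4\,d\rho,$$

and assume that $\Gamma$ is positive definite. For $L=2\pi$, the fields of Theorems 2.2 and 3.9 are of this form. In the first case, $\rho$ distributes the mass $a_k^2$ equally over the points $\pm k$. In the second, it distributes $a_{k,\ell}^2$ equally over the points $(\pm k,\pm\ell)$.

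4.1. *Nondegeneracy.* We use Bulinskaya's lemma in the following form ([1], Proposition 6.11). If a random field $V:\mathbb R^k\to\mathbb R^{k+1}$ has $C^1$ realizations, and the vectors $V(x)$ have densities bounded by a common constant, then $V$ almost surely has no zero.

LEMMA 4.1. *The fields of Theorems 2.2 and 3.9 are almost surely $C^2$ and satisfy* (A1) *and* (A2).

PROOF. Consider a finite block of terms of the series. At each point, its derivatives of order at most three are centered Gaussian variables, whose variances are bounded by the corresponding part of $\int(1+|\lambda|^6)\,d\rho$. Their fourth moments are three times the squared variances. So the series converges in $L^4(\Omega;W^{3,4})$, where $W^{3,4}$ is the Sobolev space of periodic functions. This space embeds in $C^2$ for $d\le2$.

The vector $(u(x),\nabla u(x))$ has the nonsingular covariance matrix $\operatorname{diag}(\mu,\Gamma)$, independently of $x$. This gives (A1), and in particular excludes zeros at the corners of $G$. For the rest of (A2), apply Bulinskaya's lemma to $(u,\nabla u)$ and, if $d=2$, to the pair formed by $u$ and its tangential derivative on each line containing a side of $G$. $\square$

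4.2. *The probability of a crossover.* One computation covers all the crosses used above.

PROPOSITION 4.2. *For a field as in* (6), *the probability of a crossover on a $d$-dimensional cross of radius $r$ is at most*

$$\frac{r^3}{8\pi}\cdot\frac{\Lambda-\Gamma^2/\mu}{(\mu\Gamma)^{1/2}}+O(r^5)\quad\text{if }d=1,\qquad\frac{4r^4}{3\pi^2}\cdot\frac{\Lambda^{3/2}}{(\mu\det\Gamma)^{1/2}}+O(r^6)\quad\text{if }d=2,$$

*as $r\to0$, uniformly in the position and orientation of the cross.*

PROOF. Split the values on the cross into even and odd parts,

$$U=u(m),\qquad S_i=\frac{u(m+v_i)+u(m-v_i)}2,\qquad T_i=\frac{u(m+v_i)-u(m-v_i)}2.$$

Since the covariance is an even function of $x-y$, the vector $T$ is uncorrelated with $(U,S)$. Let

$$c_i=\frac1\mu\int\cos(\lambda\cdot v_i)\,d\rho=1-O(r^2),$$

which lies in $(0,1]$ for small $r$, and define $W_i$ by $S_i=c_i(U+W_i)$. Then $W$ is uncorrelated with $U$. Being jointly Gaussian, $U$, $T$ and $W$ are independent. If $\Sigma$ denotes the covariance matrix of $T$, then (6) gives

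$$\Sigma_{ij}=\int\sin(\lambda\cdot v_i)\sin(\lambda\cdot v_j)\,d\rho=v_i^t\Gamma v_j+O(r^4),\qquad\det\Sigma=r^{2d}\det\Gamma\,(1+O(r^2)).\tag{7}$$

At a crossover, $S_i+T_i$ and $S_i-T_i$ have the same sign, which is then the sign of $U+W_i$. For at least one $i$, this sign is opposite to that of $U$. Hence

$$U\in I\qquad\text{and}\qquad|T_i|\le|U+W_i|\quad\text{for all }i,\tag{8}$$

where $I$ is the smallest interval containing $0,-W_1,\dots,-W_d$. For fixed $W$, the set of $(U,T)$ satisfying (8) has volume

$$2^d\int_I\prod_{i=1}^d|x+W_i|\,dx\le2^d\max_i\int_I|x+W_i|^d\,dx\le\frac{2^d}{d+1}\,|I|^{d+1},$$

by Hölder's inequality and because $-W_i\in I$.

Let $s=\sum_i(\operatorname{Var}W_i)^{1/2}$. Since $|I|\le\sum_i|W_i|$, Minkowski's inequality gives $\mathbb E|I|^2\le s^2$ and $\mathbb E|I|^3\le\sqrt{8/\pi}\,s^3$. The density of $(U,T)$ is at most $(2\pi)^{-(d+1)/2}(\mu\det\Sigma)^{-1/2}$. Conditioning on $W$ therefore bounds the crossover probability by

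$$\frac{s^2}{2\pi(\mu\det\Sigma)^{1/2}}\quad\text{if }d=1,\qquad\frac{4s^3}{3\pi^2(\mu\det\Sigma)^{1/2}}\quad\text{if }d=2.\tag{9}$$

It remains to estimate $s$. With $f_i(\lambda)=1-\cos(\lambda\cdot v_i)$, formula (6) gives

$$c_i^2\operatorname{Var}W_i=\operatorname{Var}(S_i-c_iU)=\int f_i^2\,d\rho-\frac1\mu\Big(\int f_i\,d\rho\Big)^2.$$

For all real $t$, we have $0\le1-\cos t\le t^2/2$ and $|1-\cos t-t^2/2|\le t^4/24$. Since $\rho$ has a finite sixth moment, it follows that

$$s^2=\frac{r^4}4\Big(\Lambda-\frac{\Gamma^2}\mu\Big)+O(r^6)\quad\text{if }d=1,\qquad s\le r^2\Lambda^{1/2}(1+O(r^2))\quad\text{if }d=2.$$

Inserting these estimates and (7) into (9) completes the proof. $\square$
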